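\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\Hone}{\ensuremath{(\mathcal H1)}}
\newcommand{\Htwo}{\ensuremath{(\mathcal H2)}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\ }
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[A short proof of the nonexistence of $T_4$]{A short proof of the nonexistence of $T_4$ configurations for $2\times2$ hyperbolic systems}
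\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Conservation laws, Liu entropy condition, differential inclusion, $T_4$ configuration.}
\subjclass[2020]{Primary 35L65; Secondary 35L40}

\begin{document}

\begin{abstract}
Krupa and Sz\'ekelyhidi showed, under either of two sets of structural hypotheses, that the constitutive set of a $2\times2$ system of conservation laws with a strictly convex entropy contains no $T_4$ configuration. Their argument follows the shock curves issuing from the four states through a sequence of cases.

We give a shorter proof of both theorems. A pair of states is moved along one level curve of the entropy, and the sign of one determinant is recorded. We also show that the passage between Eulerian and Lagrangian coordinates maps $T_N$ configurations to $T_N$ configurations. The results for the $p$-system and for isentropic Euler then follow from a single identity.
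\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cV\subset\R^2$ be open and convex, and consider the system
\begin{equation}\label{system}
\partial_tU+\partial_xf(U)=0,\qquad U(x,t)=(u_1,u_2)\in\cV,
\end{equation}
together with a strictly convex entropy $\eta$ and its flux $q$, so that $\nabla q=\nabla\eta\,Df$. The functions $f,\eta,q$ are smooth. Kirchheim, M\"uller and \v Sver\'ak \cite{KMS} proposed to study the compactness of entropy solutions through the rank-one geometry of the \emph{constitutive set}
\[
\cK_{f,\eta,q}=\{G(U):U\in\cV\},\qquad
G(U)=\begin{bmatrix}u_1&f_1(U)\\u_2&f_2(U)\\\eta(U)&q(U)\end{bmatrix}.
\]
The basic obstructions to compactness are rank-one connections and $T_N$ configurations in this set.

For the hyperbolic, genuinely nonlinear $p$-system, Lorent and Peng \cite{LP} excluded $T_4$ configurations. Johansson and Tione \cite{JT} found a shorter proof and excluded $T_5$ as well. Peng and Vuolo \cite{PV} treated a class of larger configurations, and a recent preprint of Krupa \cite{Kr} treats every $N$. These arguments use the algebraic form of the $p$-system. For general systems, $T_4$ configurations were excluded by Krupa and Sz\'ekelyhidi \cite{KS}. Our purpose is to give a simpler proof of their three main theorems, stated in Section~\ref{sec:main}, and of the following consequence.

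\begin{theorem}[{\cite[Theorem 1.1]{KS}}]\label{thm:classical}
The set $\cK_{f,\eta,q}$ contains no $T_4$ configuration for each of the following systems, taken strictly hyperbolic, genuinely nonlinear and with its natural entropy:
\begin{itemize}
\item the $p$-system;
\item isentropic Euler with a general pressure law, including the ideal gas and shallow water equations;
\item two copies of Burgers, coupled through the entropy.
\end{itemize}
\end{theorem}

\subsection{$T_N$ configurations}

\begin{definition}\label{def:TN}
Matrices $X_1,\dots,X_N\in\R^{3\times2}$, $N\ge4$, with $\rank(X_i-X_j)=2$ for $i\ne j$, form a \emph{$T_N$ configuration} if there are matrices $P_i$, rank-one matrices $C_i$ and numbers $\kappa_i>1$ such that, with indices modulo $N$,
\[
P_{i+1}=P_i+C_i,\qquad X_i=P_i+\kappa_iC_i .
\]
\end{definition}

Thus the $P_i$ form a closed polygon with rank-one sides, and $P_{i+1}$ lies strictly between $P_i$ and $X_i$. Write $\det_{rs}$ for the minor formed by rows $r$ and $s$. The following test is well known \cite{Sz,LP}; its proof is recalled in the Appendix.

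\begin{proposition}[Sign test]\label{prop:test}
In a $T_N$ configuration, for fixed $i,r,s$, the numbers $\det_{rs}(X_j-X_i)$, $j\ne i$, are neither all positive nor all negative. Moreover, each $P_i$ is a convex combination of the $X_j$.
\end{proposition}

\subsection{Hyperbolicity and shocks}

The eigenvalues of $Df$ are denoted by $\lambda_1\le\lambda_2$. As in \cite{KK}, the system is \emph{admissible} if $\lambda_1<\lambda_2$ and there are eigenvector fields $r_1,r_2$, with dual basis $l_1,l_2$, such that
\begin{equation}\label{admissible}
\nabla\lambda_k\cdot r_k>0,\qquad l_jD^2f(r_k,r_k)>0\quad(j\ne k).
\end{equation}
These are genuine nonlinearity and the Smoller--Johnson condition \cite{SJ}.

For a pair of states $(U,V)$ and a function $g$, put $[g]=g(V)-g(U)$. Define
\[
\Delta(U,V)=\det\nolimits_{12}[G]=\det([U],[f]),\qquad Q_U(e)=\det(e,Df(U)e).
\]
Then $\Delta$ is symmetric, and
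\begin{equation}\label{average}
\Delta(U,U+e)=\int_0^1Q_{U+te}(e)\,dt .
\end{equation}
A pair of distinct states is a \emph{shock} if $\Delta=0$, that is, if $[f]=\sigma[U]$ for some speed $\sigma$. Its entropy production is
\[
E(U,V)=[q]-\sigma[\eta].
\]
The rank-one connections in $\cK_{f,\eta,q}$ are exactly the shocks with $E=0$. The \emph{Hugoniot locus} of $U$ is $H(U)=\{V:\Delta(U,V)=0\}$. A \emph{shock curve} through $U$ is a regular smooth curve $S\colon\R\to H(U)$ with $S(0)=U$ and a smooth speed $\sigma(s)$. It satisfies the \emph{Lax condition} for the family $k$ if $\sigma(s)$ always lies in the closed interval with endpoints $\lambda_k(U)$ and $\lambda_k(S(s))$.

\subsection{Plan for the paper}

Section~\ref{sec:main} contains the hypotheses, the main theorems and a comparison with earlier proofs. Theorem~\ref{thm:classical} is proved in Section~\ref{sec:classical}, and the main theorems in Section~\ref{sec:proofs}. The only outside result we rely on is the classical description of shock curves by Keyfitz and Kranzer, which is also quoted in \cite{KS}. It is needed only under Hypotheses \Hone.

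\section{Main theorems}\label{sec:main}

\subsection{Hypotheses \Hone\ and \Htwo}

For $c\in\R^2$, the functions $\tilde\eta=\eta+c\cdot U$ and $\tilde q=q+c\cdot f$ form another entropy pair, with the same entropy production $E$. The following hypotheses are those of \cite{KS}.

\medskip\noindent\textbf{Hypotheses \Hone}
\begin{enumerate}[(i)]
\item The system is admissible.
\item (Sector condition) There are fixed independent vectors $w_1,w_2$ such that, at every state, $w_1\cdot r_1<0<w_1\cdot r_2$ and $w_2\cdot r_k>0$ for $k=1,2$.
\item $\lambda_1\le0\le\lambda_2$ everywhere.
\item $\eta$ is strictly convex.
\item For every $c$, each level set of $\tilde\eta$ other than a minimum point splits into four connected, possibly empty, pieces $\I,\II,\III,\IV$, on which $r_2,r_1,-r_2,-r_1$ respectively point transversally into the sublevel set, and
\[
\tilde q(\I\cup\III)\cap\tilde q(\II\cup\IV)=\emptyset .
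\]
\end{enumerate}

\begin{theorem}[{\cite[Theorem 2.2]{KS}}]\label{thm:H1}
Under \Hone, the set $\cK_{f,\eta,q}$ contains no $T_4$ configuration.
\end{theorem}

\noindent\textbf{Hypotheses \Htwo}
\begin{enumerate}[(i)]
\item Each $H(U)$ is the union of two shock curves $S^1_U,S^2_U$, which depend continuously on $U$ and divide $\cV$ into four components.
\item (Liu entropy condition) Along these curves $\sigma'\ne0$.
\item (Non-perverse Hugoniot locus) If four collinear states $U_i$ are pairwise joined by shocks, then for some $k$ each curve $S^k_{U_i}$ contains all four states, satisfies the Lax condition for the family $k$, and has a monotone coordinate.
\item $\eta$ is strictly convex.
\item For every $c$, the function $\tilde q$ has at most four local extrema on each bounded level set of $\tilde\eta$, and at most three on each unbounded one.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 2.4]{KS}}]\label{thm:H2}
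Under \Htwo, the set $\cK_{f,\eta,q}$ contains no $T_4$ configuration.
\end{theorem}

\begin{remark}
The setting of \cite{KS} is global, in the following sense. Under \Hone\ the shock curves are as in Theorem~\ref{thm:KK} below. Under \Htwo\ a level set of $\tilde\eta$ other than a minimum point is the whole boundary of a strictly convex planar region. Both properties are automatic when $\cV=\R^2$. For smaller $\cV$ the proofs in \cite{KS} use them, and we read them as part of the hypotheses. Theorem~\ref{thm:classical} needs no such convention.
\end{remark}

\subsection{Signs along shock curves}

The next lemma is due to Lax \cite{Lax}; see the Appendix for the computation.

\begin{lemma}\label{lem:lax}
Let $S$ be a shock curve through $U$ on which $\sigma'(s)$ has one strict sign for $s\ne0$. Then for $s\neq0$ we have $S(s)\ne U$, and $E(U,S(s))$ has the sign of $\sigma(s)-\sigma(0)$.
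\end{lemma}

In particular, under \Htwo\ the set $\cK_{f,\eta,q}$ has no rank-one connections. Under \Hone\ we use the following result.

\begin{theorem}[{Keyfitz--Kranzer \cite[Theorems 4.4--4.7, 5.1, 5.4]{KK}}]\label{thm:KK}
For an admissible system on $\R^2$ with the sector condition, $H(U)$ is the union of two shock curves $S^1_U,S^2_U$, each going to infinity in both directions. The curve $S^k_U$ satisfies the Lax condition for the family $k$. It can be parameterized so that $(S^k_U)'(0)=r_k(U)$ and $\sigma'(s)>0$ for $s\ne0$.
\end{theorem}

Under \Hone\ we always use the coordinates $(a,b)=(w_1\cdot U,w_2\cdot U)$, and transform $f$ by the same matrix. This preserves the hypotheses and the $T_4$ configurations. Now $r_1$ lies in the open second quadrant and $r_2$ in the open first quadrant. After a positive rescaling, $\det(r_2,r_1)=1$, and then
\begin{equation}\label{Qformula}
Q(x_1r_1+x_2r_2)=-(\lambda_2-\lambda_1)x_1x_2 .
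\end{equation}

\begin{lemma}\label{lem:signs}
Assume \Hone. If $U\ne V$ and $[b]=0$, then $\Delta(U,V)>0$. For $\pm s>0$, the vector $S^k_U(s)-U$ lies in the open quadrant containing $\pm r_k$. Every shock satisfies
\begin{equation}\label{shocksigns}
[b]\,E>0,\qquad \sigma\,[a][b]\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Qformula}, $Q$ is positive on nonzero horizontal vectors and negative on nonzero vertical ones. By \eqref{average}, the same holds for $e\mapsto\Delta(U,U+e)$. Hence each half of a shock curve, which never returns to $U$, stays in the quadrant where it starts. So $[b]$ has the sign of $s$, and by Lemma~\ref{lem:lax} so does $E$. Finally, the Lax condition and \Hone(iii) give $\sigma\le0$ on $S^1_U$, where $[a][b]<0$, and $\sigma\ge0$ on $S^2_U$, where $[a][b]>0$.
\end{proof}

\subsection{Change of coordinates}

Suppose $\cV\subset\{u_1>0\}$. The passage between Eulerian and Lagrangian coordinates \cite{Wa}, in either direction, replaces $U,f,\eta,q$ by
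\begin{equation}\label{wagner}
\hat U=\Big(\frac1{u_1},\frac{u_2}{u_1}\Big),\quad
\hat f=\Big(-\frac{f_1}{u_1},\,f_2-\frac{f_1u_2}{u_1}\Big),\quad
\hat\eta=\frac\eta{u_1},\quad \hat q=q-\frac{f_1\eta}{u_1}.
\end{equation}

\begin{theorem}\label{thm:coords}
For every $N\ge4$, the set $\cK_{f,\eta,q}$ contains a $T_N$ configuration if and only if $\cK_{\hat f,\hat\eta,\hat q}$ does. In particular, it contains no $T_4$ configuration if the transformed system satisfies \Hone\ or \Htwo.
\end{theorem}

The second assertion is \cite[Theorem 2.9]{KS}, without the assumption made there that the original system has a non-perverse Hugoniot locus.

\subsection{Comparison with earlier proofs}

We keep the first step of \cite{KS}, which places the four states on a common level set of $\tilde\eta$ and $\tilde q$. Lemmas~\ref{lem:rows} and~\ref{lem:level} are a condensed version of \cite[Lemma 4.2]{KS} and its proof. We also take from that paper the count of critical points on $\IV$, the choice of the state between the global extrema under \Htwo, and the ideas of moving a state along the level curve and of comparing the entropy production of two shocks.

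The simplification lies in what follows that step. In \cite{KS} one determines between which states each shock curve passes. This takes six configurations under \Hone, and in both theorems a deformation of entire shock curves with control of their exit points. We deform only a pair of points. Under \Hone\ the six configurations are replaced by one statement: the states on $\II$ are minimal for a relation defined by the sign of $\Delta$. Under \Htwo\ the deformation of shock curves is replaced by the intermediate value theorem. Deducing a constant sign of the determinant from connectedness and the absence of rank-one connections is a familiar device; compare \v Sver\'ak \cite{Sv}.

The argument for \Htwo\ in \cite{KS} is carried out on a bounded level curve. On an unbounded curve, however, three extrema still allow four states. Step 2 of Section~\ref{sec:H2} is there to cover this case.

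The identity \eqref{pidentity} for the $p$-system and its use with the trapezoid inequality are due to Johansson and Tione \cite{JT}. Combining it with Lemma~\ref{lem:rows} removes their case distinction on the signs of the $C_i$. The map $\Phi$ in Section~\ref{sec:coords} is the principal pivot transform of linear algebra \cite{Ts}.

\section{The classical systems}\label{sec:classical}

In this section we prove Theorem~\ref{thm:classical}. We begin with the piece of linear algebra that is special to $N=4$.

\begin{lemma}\label{lem:rows}
For every $T_4$ configuration in $\R^{3\times2}$ there is a nonzero row vector $\xi\in\R^3$ with $\xi(X_j-X_i)=0$ for all $i,j$.
\end{lemma}

\begin{proof}
Write $C_i=a_i\otimes n_i$. Each $X_j-X_i$ is a combination of $C_1,\dots,C_4$ and has rank two for $i\neq j$, so the $n_i$ span $\R^2$. Thus $\sum a_i\otimes n_i=0$ gives two independent linear relations among $a_1,\dots,a_4$. These vectors therefore lie in a plane, and we take $\xi$ normal to it.
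\end{proof}

\subsection{$p$-system}\label{sec:p}

Here $U=(v,u)$ with $v$ in any open interval, and
\[
f=(-u,p(v)),\qquad\eta=\frac{u^2}2-\int^vp,\qquad q=up(v),\qquad p'<0,\quad \epsilon:=\sgn p''\ne0 .
\]
For two distinct states $U_i,U_j$, let $\bar p=\frac12(p(v_i)+p(v_j))$. Expanding the minors gives
\begin{equation}\label{pidentity}
\Delta=[u]^2+[v][p],\qquad
\det\nolimits_{23}[G]=\bar p\,\Delta+R,\qquad
R=[p]\Big(\int_{v_i}^{v_j}p-\bar p\,[v]\Big).
\end{equation}
If $[v]\ne0$, then $\epsilon R>0$ by the trapezoid inequality. If $[v]=0$, then $R=0<\Delta$.

Suppose that the $G(U_i)$ form a $T_4$ configuration, and take $\xi$ from Lemma~\ref{lem:rows}. If $\xi_3=0$, then every pair has $\Delta=0$, hence $[v]\neq 0$ and $\epsilon\det_{23}[G]>0$. This contradicts the sign test. So $\xi_3\ne0$, and every pair has $\det_{23}[G]=(\xi_1/\xi_3)\Delta$. With $z_i=\epsilon(\xi_1/\xi_3-p(v_i))$, identity \eqref{pidentity} becomes
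\[
(z_i+z_j)\,\Delta(U_i,U_j)=2\epsilon R .
\]
Fix $i$ with $|z_i|$ maximal. If $z_i=0$, then all the $v_j$ coincide, and $\Delta(U_i,U_j)>0$ for all $j\ne i$. If $z_i\ne0$, the last identity excludes $v_j=v_i$ for $j\ne i$. Its right side is then positive, so $\Delta(U_i,U_j)$ has the sign of $z_i$ for all $j\ne i$. In both cases the sign test fails.

\begin{remark}
To cover both signs of $p''$, a remark in \cite{KS} mentions a variant of Theorem~\ref{thm:H1} with the Smoller--Johnson inequality reversed. We do not use or consider that variant, since the argument above covers both signs.
\end{remark}

\subsection{Isentropic Euler}

Here $U=(\rho,\rho u)$ with $\rho>0$, and
\[
f=(\rho u,\rho u^2+\Pi(\rho)),\qquad\eta=\tfrac12\rho u^2+F(\rho),\qquad q=\tfrac12\rho u^3+\rho uF'(\rho),
\]
where $\rho F''=\Pi'>0$ and $(\rho\Pi)''\ne0$. Put $v=1/\rho$ and $p(v)=\rho F'(\rho)-F(\rho)$, which differs from $\Pi(\rho)$ by a constant. Up to this constant in the flux, which only translates the constitutive set, \eqref{wagner} gives the $p$-system on $\{v>0\}$ with its natural entropy pair. Since $p'=-\rho^2\Pi'<0$ and $p''=\rho^3(\rho\Pi)''\ne0$, Section~\ref{sec:p} and Theorem~\ref{thm:coords} exclude $T_4$ configurations. The ideal gas is the case $\Pi=\kappa\rho^\gamma$ with $\kappa>0$, $\gamma>1$, and shallow water is $\gamma=2$.

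\subsection{Two copies of Burgers}

Here $\cV=\R^2$, $f=(f_1(u_1),f_2(u_2))$ and $\eta=h_1(u_1)+h_2(u_2)$. The $h_k$ are strictly convex, $f_k''\ne0$, and $f_1',f_2'$ have disjoint ranges. By the mean value theorem, $H(U)$ consists of the two lines through $U$ parallel to the axes. The speeds along them are $\sigma(s)=\int_0^1f_k'(u_k+ts)\,dt$, and \Htwo(i)--(iv) follow.

The derivative of $\tilde q$ along the tangent $(-\partial_2\tilde\eta,\partial_1\tilde\eta)$ to a level curve is $(f_2'-f_1')\,\partial_1\tilde\eta\,\partial_2\tilde\eta$. It vanishes only where the outer normal has one of the four coordinate directions. On a strictly convex curve each direction occurs at most once, and all four occur only if the curve is bounded. This gives \Htwo(v), and Theorem~\ref{thm:H2} applies. \qed

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Preliminaries}

Assume \Hone\ or \Htwo, and suppose that $G(U_1),\dots,G(U_4)$ form a $T_4$ configuration. Put $Z=\{U_1,\dots,U_4\}$.

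\begin{lemma}\label{lem:level}
For some $c\in\R^2$, both $\tilde\eta$ and $\tilde q$ are constant on $Z$.
\end{lemma}

\begin{proof}
It suffices to show that $\xi_3\ne0$ in Lemma~\ref{lem:rows}, for then we may take $\xi=(c,1)$. If $\xi_3=0$, the states lie on a line $L$ and are pairwise joined by shocks. Choose a coordinate $u_m$ that is not constant on $L$. Every pair in $Z$ satisfies
\[
\det\nolimits_{m3}[G]=[u_m]\,E .
\]
Under \Hone, $E$ has the sign of $[b]$, which is a fixed multiple of $[u_m]$. So these minors all have one strict sign, contrary to the sign test.

Under \Htwo, take $k$ from (iii), choose $i$ with $\lambda_k(U_i)$ maximal, and write $U_j=S^k_{U_i}(s_j)$ for $j\ne i$. The Lax condition gives $\sigma(s_j)\le\lambda_k(U_i)=\sigma(0)$. By (ii) the $s_j$ have a common sign, and $E(U_i,U_j)<0$ by Lemma~\ref{lem:lax}. The monotone coordinate shows that the $U_j$ lie on one side of $U_i$ in $L$. (If that coordinate is constant on $L$, the arc in question runs inside $L$, and it does not return to $U_i$.) So the sign test fails at $U_i$.
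\end{proof}

From now on we drop the tildes and subtract constants, so that $\eta=q=0$ on $Z$. The order of the $U_i$ plays no further role. For $i\ne j$ the matrix $G(U_j)-G(U_i)$ has rank two and zero third row, so $\Delta(U_i,U_j)\ne0$. The sign test becomes:
\begin{equation}\label{both}
\text{for each $U\in Z$, the function $\Delta(U,\cdot)$ takes both signs on $Z\setminus\{U\}$.}
\end{equation}
Let $\Gamma=\{\eta=0\}$. As $\Gamma$ has more than one point, $\nabla\eta\ne0$ on it. We parameterize $\Gamma$ counterclockwise by $\gamma$, with $\gamma'=(-\partial_2\eta,\partial_1\eta)$, and put $\phi=q\circ\gamma$. Then
\begin{equation}\label{phiprime}
\phi'=\nabla\eta\,Df\,\gamma'=-Q_\gamma(\gamma').
\end{equation}

\subsection{Proof of Theorem \ref{thm:H1}}

By \Hone(v), $Z$ lies in $\II\cup\IV$ or in $\I\cup\III$. The second case reduces to the first. Indeed, let $M(a,b)=(a,-b)$, and replace $f,\eta,q$ by $-Mf\circ M$, $\eta\circ M$, $-q\circ M$. This changes the signs of one row and one column of $G$. It replaces $(\lambda_1,\lambda_2)$ by $(-\lambda_2,-\lambda_1)$ and $(r_1,r_2)$ by $(-Mr_2,-Mr_1)$. So it preserves \Hone, and turns $\I,\III$ into $\IV,\II$. We may therefore assume $Z\subset\II\cup\IV$.

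Define an open relation on states by
\[
U\prec V\quad\Longleftrightarrow\quad b(U)<b(V)\ \text{ and }\ \Delta(U,V)<0 .
\]
By Lemma~\ref{lem:signs}, $\Delta(U,V)<0$ holds exactly when $U\prec V$ or $V\prec U$. By the same lemma, a pair of distinct states on the boundary of $\{U\prec V\}$ is a shock with $[b]>0$, and hence with $E>0$. Since $E=[q]$ on $\Gamma$, we obtain the following principle.

\begin{lemma}[Sliding]\label{lem:slide}
Along a path of pairs $(U,V)$ of distinct points of $\Gamma$ with $q(V)\le q(U)$, the relation $U\prec V$ holds everywhere or nowhere. \qed
\end{lemma}

Put $y_k=\nabla\eta\cdot r_k$, so that $y_1<0$ on $\II$ and $y_1>0$ on $\IV$. From $\det(r_2,r_1)=1$, \eqref{Qformula} and \eqref{phiprime},
\begin{equation}\label{frame}
\gamma'=y_2r_1-y_1r_2,\qquad\phi'=-(\lambda_2-\lambda_1)y_1y_2 .
\end{equation}

\step{Step 1.}\emph{At most two points of $Z$ lie on $\IV$. If there are two, then $q<0$ between them on $\IV$, and $\Delta<0$ for this pair.}

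At a critical point of $\phi$ on $\IV$ we have $y_2=0$, so $\gamma'=-y_1r_2$ and $\nabla q=\lambda_1\nabla\eta$. Since $\eta\circ\gamma=0$, at this point
\[
\phi''=(\nabla^2q-\lambda_1\nabla^2\eta)(\gamma',\gamma')
=y_1^2\Big((\lambda_2-\lambda_1)\nabla^2\eta(r_2,r_2)+y_1\,l_1D^2f(r_2,r_2)\Big)>0 .
\]
So $\phi$ has at most one critical point on $\IV$, a minimum, and at most two zeros. If $s<t$ are two zeros, then $\phi<0$ on $(s,t)$ and $\phi'(t)>0$. By \eqref{frame}, $-\gamma'(t)$ is then a positive combination of $r_1$ and $r_2$. Hence $\gamma(t)\prec\gamma(t-\delta)$ for small $\delta>0$, by \eqref{average} and \eqref{Qformula}. Sliding the second point gives $\gamma(t)\prec\gamma(s)$.

\step{Step 2.}\emph{If $V\in Z\cap\II$, then no $U\in Z$ satisfies $U\prec V$.}

Suppose $U\prec V$. We first arrange that $\partial_b\eta(V)\le0$. Along $\II$ the vector $\nabla\eta$ turns counterclockwise and avoids the closed second quadrant. So the part of $\II$ where $\partial_b\eta>0$ is a final subarc, on which $y_2>0$ and $\phi'>0$. This subarc is not all of $\II$, because $\II$ contains at least two zeros of $\phi$ by Step 1. If $V$ lies on the subarc, slide it back to the point where the subarc begins. In either case we now have
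\[
V\in\II,\qquad\partial_b\eta(V)\le0,\qquad q(V)\le q(U),\qquad U\prec V .
\]
Let $\Lambda$ be the open cone spanned by $-r_1(V)$ and $(0,-1)$. Then $\nabla\eta(V)\cdot e>0$ for $e\in\Lambda$, so $\eta>0$ on $V+\Lambda$ by convexity. We claim that
\begin{equation}\label{cone}
\text{$e$ in the open fourth quadrant and }\Delta(V,V+e)\le0\quad\Longrightarrow\quad e\in\Lambda .
\end{equation}
To see this, let $g(t)=Q_{V+te}(e)$. At a zero of $g$ the vector $e$ is an eigenvector, so $e=-\mu r_1$ with $\mu>0$, and
\[
g'=\det(e,D^2f(e,e))=\mu^3\,l_2D^2f(r_1,r_1)>0 .
\]
Since $\int_0^1g\le0$, this forces $g(0)<0$. As $e$ points downward, \eqref{Qformula} shows that it is a positive combination of $-r_1(V)$ and $-r_2(V)$. Being in the fourth quadrant, it lies in $\Lambda$.

Since $\eta(U)=0$ and $U\prec V$, \eqref{cone} gives $a(U)\le a(V)$. Now let $W=S^1_V(s)$, with $s$ decreasing from $0$. By Lemma~\ref{lem:signs} and \eqref{cone}, $W$ stays in $V+\Lambda$. Thus $\eta(W)>0$, and $b(W)\to-\infty$ as $W$ goes to infinity. There is therefore a first $W$ at which $U\prec W$ fails. For this state, $(U,W)$ is a shock with $[a],[b]>0$, and $(V,W)$ is a shock with $[b]<0<[a]$. Both have $[\eta]>0$. By \eqref{shocksigns}, $[q]=E+\sigma[\eta]$ is positive for the first and negative for the second. Hence
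\[
q(U)<q(W)<q(V)\le q(U),
\]
which is absurd.

\step{Step 3.}\emph{Conclusion.}

The set $Z\cap\II$ is nonempty by Step 1. Let $U$ be any of its points. By \eqref{both} there is $V\in Z$ with $\Delta(U,V)<0$. Step 2 forces first $U\prec V$, and then $V\in\IV$. By Step 1 we can slide $V$ to the other point of $Z\cap\IV$, if there is one. So $Z\cap\IV$ is nonempty, and $\Delta<0$ between every point of $Z\cap\II$ and every point of $Z\cap\IV$. By Step 1, $\Delta<0$ also between two points of $Z\cap\IV$. Thus \eqref{both} fails at any point of $Z\cap\IV$. \qed

\subsection{Proof of Theorem \ref{thm:H2}}\label{sec:H2}

The rest of the argument uses only \Htwo(v) and the absence of rank-one connections. Put $\epsilon_{ij}=\sgn\Delta(U_i,U_j)$.

\begin{lemma}[Matching]\label{lem:match}
Let $A,B\subset\Gamma$ be disjoint arcs such that $q$ is strictly monotone on $A$ and $q(B)\subset q(A)$. If $U_i\in A$, then $\epsilon_{ij}$ is the same for all $U_j\in B$.
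\end{lemma}

\begin{proof}
For $V\in B$, let $V^*$ be the point of $A$ with $q(V^*)=q(V)$. It depends continuously on $V$, and $U_j^*=U_i$. The matrix $G(V)-G(V^*)$ has rank two and zero third row. So $\Delta(V^*,V)$ never vanishes on the connected set $B$.
\end{proof}

Strictly between any two successive points of $Z$, the function $q|_\Gamma$ has a local extremum. By \Htwo(v) these are all its local extrema, whether $\Gamma$ is closed or unbounded. They cut $\Gamma$ into four arcs, on which $q$ is alternately strictly increasing and strictly decreasing. Each arc has one point of $Z$ in its interior.

\step{Step 1.}\emph{$\Gamma$ is bounded.}

There are two maxima and two minima, and each maximum is adjacent to each minimum. So one of the four closed arcs, $A$, joins a global minimum to a global maximum. Lemma~\ref{lem:match} with $B=\Gamma\setminus A$ contradicts \eqref{both}.

\step{Step 2.}\emph{$\Gamma$ is unbounded.}

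Number the states so that $U_j=\gamma(t_j)$ with $t_1<\dots<t_4$. The function $\phi$ has the same sign on $(t_1,t_2)$ and $(t_3,t_4)$. Suppose that the maximum of $|\phi|$ on the first interval is at least that on the second. Apply Lemma~\ref{lem:match} with $B=\gamma([t_3,t_4])$ and with $A$ either monotone half of $\gamma([t_1,t_2])$. This gives $\epsilon_{13}=\epsilon_{14}$ and $\epsilon_{23}=\epsilon_{24}$. Then \eqref{both} at $U_1$ and $U_2$ gives $\epsilon_{13}=\epsilon_{23}=-\epsilon_{12}$, and \eqref{both} at $U_3$ gives
\begin{equation}\label{alternate}
\epsilon_{12}=-\epsilon_{23}=\epsilon_{34}.
\end{equation}
If the second maximum is the larger, the same argument with the indices reversed gives \eqref{alternate} again.

We exclude \eqref{alternate} by counting turns. On pairs of distinct states in $\cV$, define the complex number
\[
\zeta(U,V)=\Delta(U,V)+\mathrm i\,[U]\cdot\big([q][U]-[\eta][f]\big).
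\]
On a shock it equals $\mathrm i\,|[U]|^2E$, so it never vanishes. Also $\zeta(V,U)=\overline{\zeta(U,V)}$. The space of pairs is connected, and its fundamental group is generated by a full turn of a short segment about its midpoint. On the second half of this turn $\zeta$ takes the conjugates of its values on the first half, so its winding number is zero. Hence $\zeta$ has a continuous argument $\vartheta$. The sum $\vartheta(U,V)+\vartheta(V,U)$ is a constant multiple of $2\pi$. Subtracting half of this constant from $\vartheta$, we obtain, with a fixed sign,
\[
\zeta=\pm|\zeta|e^{\mathrm i\vartheta},\qquad\vartheta(V,U)=-\vartheta(U,V).
\]

For $s<t$ put $\theta(s,t)=\vartheta(\gamma(s),\gamma(t))$. Then $\pm\sin\theta(s,t)$ has the sign of $\phi(t)-\phi(s)$. So, while both points lie on the monotone arc containing $U_j$, the angle $\theta$ stays in one component $J_j$ of $\R\setminus\pi\mathbb Z$, and $J_j\ne J_{j+1}$. For $t_j<t<t_{j+1}$ we have $\phi(t)\ne0$, so by continuity $\theta(t_j,t)\in J_j$ and $\theta(t,t_{j+1})\in J_{j+1}$. Thus $\theta(t_j,t_{j+1})$ is the common endpoint of $J_j$ and $J_{j+1}$. By \eqref{alternate}, successive common endpoints are different. So $J_1,\dots,J_4$ are four distinct intervals.

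On the other hand, choose $t$ inside the $j$th monotone arc with $\phi'(t)\ne0$, and consider the pair $(\gamma(t),\gamma(t+\delta))$ for small $\delta>0$. By \eqref{average} and \eqref{phiprime}, $\Delta$ and $[q]$ have opposite signs, so $\tan\vartheta<0$. Turn this pair through the angle $\pi$ about its midpoint. As $\delta\to0$, \eqref{average} shows that $\Delta/|[U]|^2$, as a function of the direction, converges in $C^2$ to the nonzero quadratic form $Q_{\gamma(t)}$. Such a form has at most two zeros per half turn, counted with multiplicity. So for small $\delta$, $\cos\vartheta$ vanishes at most twice while $\vartheta$ passes to $-\vartheta$. Hence $|\vartheta|<3\pi/2$, and each $J_j$ meets
\[
\{\vartheta:|\vartheta|<\tfrac{3\pi}2,\ \tan\vartheta<0\}
=(-\tfrac{3\pi}2,-\pi)\cup(-\tfrac\pi2,0)\cup(\tfrac\pi2,\pi).
\]
This set meets only three components of $\R\setminus\pi\mathbb Z$, a contradiction. \qed

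\subsection{Proof of Theorem \ref{thm:coords}}\label{sec:coords}

By \eqref{wagner}, $\cK_{\hat f,\hat\eta,\hat q}=\Phi(\cK_{f,\eta,q})$, where $\Phi$ is defined on the half-space $\{X_{11}>0\}$ by
\[
\Phi(X)=\frac1{X_{11}}\begin{bmatrix}1&-X_{12}\\X_{21}&\det_{12}X\\X_{31}&\det_{13}X\end{bmatrix}.
\]
The equation $X(x,t)^\top=(y,z_1,z_2)^\top$ is equivalent to $\Phi(X)(y,t)^\top=(x,z_1,z_2)^\top$. So the graph of $\Phi(X)$ is the graph of $X$ with two coordinates exchanged. It follows that $\Phi$ is an involution. It also preserves $\rank(X-Y)$, since $\dim\ker(X-Y)$ is the dimension of the intersection of the two graphs.

Both $X_{11}$ and $X_{11}\Phi(X)$ are affine along rank-one lines. So if $\rank(X-Y)=1$ and $P=(1-t)X+tY$ with $0<t<1$, then
\[
\Phi(P)=\frac{(1-t)X_{11}\Phi(X)+tY_{11}\Phi(Y)}{(1-t)X_{11}+tY_{11}}
\]
lies strictly between $\Phi(X)$ and $\Phi(Y)$.

Given a $T_N$ configuration $X_i$ in the half-space, its polygon $P_i$ lies there too, by Proposition~\ref{prop:test}. The $\Phi(P_i)$ form a closed polygon with rank-one sides, and $\Phi(P_{i+1})$ lies strictly between $\Phi(P_i)$ and $\Phi(X_i)$. Thus the $\Phi(X_i)$ form a $T_N$ configuration. The converse holds because $\Phi$ is an involution. \qed

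\section{Appendix}

\subsection{Proof of the sign test (Proposition \ref{prop:test})}

If $\psi$ is affine along rank-one lines, then
\[
\psi(P_{j+1})=(1-\kappa_j^{-1})\psi(P_j)+\kappa_j^{-1}\psi(X_j).
\]
Going once around the polygon and solving for $\psi(P_i)$ gives $\psi(P_i)=\sum_jt_{ij}\psi(X_j)$. The weights $t_{ij}$ are positive and independent of $\psi$, and $\sum_jt_{ij}=1$. For the first assertion take $\psi(X)=\det_{rs}(X-X_i)$, which vanishes at $P_i$ and at $X_i$. For the second take $\psi(X)=X$. \qed

\subsection{Proof of Lax's lemma (Lemma \ref{lem:lax})}

Differentiating $f(S)-f(U)=\sigma(S-U)$ gives $(Df(S)-\sigma)S'=\sigma'(S-U)$. Therefore
\[
\frac{d}{ds}\Big(q(S)-q(U)-\sigma\big(\eta(S)-\eta(U)\big)\Big)
=\sigma'\,\Big(\eta(U)-\eta(S)-\nabla\eta(S)\cdot(U-S)\Big).
\]
The last factor is nonnegative. It is positive when $S\ne U$, and in particular for small $s\ne0$. So the differentiated quantity, which vanishes at $s=0$, has the strict sign of $\sigma(s)-\sigma(0)$ for $s\ne0$. This also shows that $S(s)\ne U$. \qed

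\end{document}
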